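\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[Secondary terms for symmetric square $L$-functions]{Secondary terms in the first moment of symmetric square $L$-functions on ${\rm GL}(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
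We evaluate the twisted first moment of symmetric square $L$-functions on ${\rm GL}(3)$ of prime level $p$ with error $O(p^{1+\eps})$, essentially the square root of the size of the family. The main term of order $p^2$ is followed by terms of order $p^{3/2}$ and $p^{5/4}$, and we show that both really occur. The coefficient of $p^{5/4}$ is almost periodic in $p$. The previous error term, obtained by Blomer and Comtat for a modified $L$-function, was $O(p^{9/5})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The first moment at prime level}

For an odd prime $p$ let $\mathcal B(p)$ be the set of cuspidal automorphic representations of ${\rm PGL}(3)$ over $\mathbb Q$ that have conductor $p$ and are spherical at infinity. We write $A_\pi(\m)$, $\m=(m_1,m_2)\in\N^2$, for the Fourier coefficients of $\pi$ and $\mu_\pi$ for its spectral parameter. For bounded $\mu_\pi$ this family has about $p^2$ members, and their symmetric square $L$-functions have degree 6 and conductor $p^3$. We study the moment
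$$\mathfrak S_p(\m)=\sum_{\pi\in\mathcal B(p)}\overline{A_\pi(\m)}\,\frac{L(1/2,\pi,\sym)}{L(1,\pi,\Ad)}\,h(\mu_\pi).$$
Throughout, $m=m_1m_2$, and $\delta_\square$ is 1 if $m_1$ and $m_2$ are both squares and 0 otherwise.

Blomer and Comtat \cite[Theorem 1]{BC} treated this moment for odd $m$, with $L$ replaced by a function $L^*$ that has a different Euler factor at 2. They found the leading term with an error $O(p^{2-\delta}m^B)$. For fixed $\m$ their proof gives $O(p^{9/5})$, and their estimates do not go below the exponent $7/4$. Linn \cite{Li} has since proved an analogue with a power saving in the spectral aspect, for the unmodified $L$-functions of level one. I know of no later improvement in the level aspect.

The moment conjectures \cite{CFKRS} suggest an error of about the square root of the size of the family. We reach this accuracy, and two further main terms appear on the way. The letter $D$ always denotes a fundamental discriminant, including $D=1$, and $\chi_D$ is the associated character.

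\begin{theorem}\label{thm1}
Let $A_0=10^4$ and let $h\in\mathcal H(A_0)$ be a test function as in Definition \ref{def1}. There is a constant $C_0$ depending only on $h$, and for each $\m\in\N^2$ there are constants $C_1$ and $c_D$ depending only on $h$ and $\m$, with $C_1\ll_h m^4$ and $\sum_D|c_D|\ll_h m^7$, such that
$$\mathfrak S_p(\m)=\delta_\square\frac{C_0\,p^2}{(m_1^2m_2)^{1/4}}+C_1p^{3/2}+p^{5/4}\sum_Dc_D\chi_D(p)+O_{h,\eps}\big(p^{1+\eps}m^8\big)$$
for all odd primes $p\nmid m$ and all $\eps>0$.
\end{theorem}

The constants are given in \eqref{constants}. The test functions are those of \cite{BC}. The quotient $L^*(1/2,\pi,\sym)/L(1/2,\pi,\sym)$ is a fixed linear combination of the numbers $\overline{A_\pi(2^i,2^j)}$, so Theorem \ref{thm1} contains \cite[Theorem 1]{BC} with $\delta=1/2$. Neither of the new terms can be left out.

\begin{theorem}\label{thm2}
There exists $h\in\mathcal H(A_0)$ such that for $\m=(1,1)$ and all large primes $p$
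$$|\mathfrak S_p(\m)-C_0p^2|\asymp p^{3/2},\qquad |\mathfrak S_p(\m)-C_0p^2-C_1p^{3/2}|\asymp p^{5/4}.$$
\end{theorem}

Thus $\delta=1/2$ is the best possible saving in a formula for $\mathfrak S_p(\m)$ with a single main term. The term $C_1p^{3/2}$ comes from a bias of the root numbers. The term of order $p^{5/4}$ is entirely off-diagonal and is not predicted by the recipe of \cite{CFKRS}. It may be compared with the term $X^{3/4}$ in the cubic moment of quadratic Dirichlet $L$-functions \cite{DW}.

I have not optimized the exponent of $m$, and I do not evaluate the terms of order $p$. At that order the continuous spectrum enters, through a mixed moment of ${\rm GL}(2)$ forms of level $p$.

\subsection{Properties of the $L$-functions}

For $\nu\in\{0,1\}$ put
$$\gamma_\nu(s)=\frac{\Gamma_\R(s+\nu)}{\Gamma_\R(1-s+\nu)},\qquad\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2).$$
We normalize $\mu=\mu_\pi$ so that $\sum_nA_\pi(1,n)n^{-s}$ has the gamma factor $\prod_j\Gamma_\R(s-\mu_j)$. A superscript $(p)$ removes the Euler factor at $p$. By \cite[\S\S1.2, 1.3]{BC}, each $\pi\in\mathcal B(p)$ is tempered at $p$, and
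\begin{gather}
L(s,\pi,\sym)=\zeta^{(p)}(3s)\sum_{b,c\ge1}\frac{A_\pi(b^2,c^2)}{(b^2c)^s},\label{series}\\
L(1-s,\pi,\sym)=\epsilon_\pi\,p^{3(s-1/2)}\prod_{i\le j}\gamma_0(s+\mu_i+\mu_j)\,L(s,\tilde\pi,\sym),\label{fe}\\
\epsilon_\pi=p^{-1/2}-p^{1/2}\overline{A_\pi(p,p)}.\label{root}
\end{gather}
We have $A_\pi(\m)\ll m^{\theta+\eps}$ with $\theta=5/14$, and $\overline{A_\pi(n_1,n_2)}=A_\pi(n_2,n_1)$ for $p\nmid n_1n_2$.

No modification at 2 is needed, because the completed $L$-function is holomorphic apart from possible simple poles at $s=0,1$. In the critical strip this is a theorem of Grbac \cite{Gr}, whose treatment of the non-self-dual case follows Kim \cite{Ki}. Another proof is given in \cite[\S1.3]{Li}. Outside the strip it follows from $L(s,\pi,\sym)=L(s,\pi\times\pi)/L(s,\tilde\pi)$. This identity and \cite{XL} also give
\begin{equation}\label{edge}
L(s,\pi,\sym)\ll_\eps\big(p(1+\|\mu_\pi\|)\big)^\eps\qquad(\Re s\ge1+\eps)
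\end{equation}
for $\pi$ of level 1 or $p$, and hence the convexity bound.

\subsection{The method}

Like \cite{BC}, we combine an unbalanced approximate functional equation with the ${\rm GL}(3)$ Kuznetsov formula, and we rely on the local results of that paper. Our two sums have lengths about $p^2$ and $p$. The main difference is that we continue the off-diagonal terms analytically instead of estimating them.

Consider the long Weyl element, whose moduli we write as $fd$ and $fr$ with $p\mid f$. In the sum over $c$ from \eqref{series} only the zero frequency matters. After this step $b$ and $d$ combine into a single variable $n=\pm b^2d$, weighted by a coefficient of one of Zagier's $L$-series \cite{Za}. By quadratic reciprocity the summand is periodic in $n$. Its Fourier transform behaves like a quadratic Gau{\ss} sum modulo $f$, so the sum over $f$ produces $\chi_D(p)p^{-3s/2}L(3s/2,\chi_D)$. The same pattern occurs for Eisenstein series of half-integral weight \cite{Sh}, and the metaplectic integral representation of \cite{PPS} suggested looking for it here.

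The rest of the spectrum must also be treated more precisely than in \cite{BC}. For oldforms we exhibit a cancellation between the three basis vectors (Lemma \ref{old}). For Eisenstein series of level $p$ we prove the Maa{\ss} form version of a mean value estimate of Iwaniec and Michel \cite{IM} (Proposition \ref{gl2}).

We write $P=p^2+p+1$, and $X\preccurlyeq Y$ means $X\ll_\eps p^{O(\eps)}Y$. A term is negligible if it is $O_B(p^{-B})$ for all $B$. The letter $\ell$ denotes a prime, $v$ the $\ell$-adic valuation, $(\cdot,\cdot)_\ell$ the Hilbert symbol, and $\psi_\ell$ the standard character of $\mathbb Q_\ell/\Z_\ell$, so that $e(x)=\prod_\ell\psi_\ell(x)$ for rational $x$. We often use that every element of $1+4\ell\Z_\ell$ is the square of a unit.

\section{Local computations}

\subsection{Oldforms}

Let $\pi$ be a generic representation of level 1, cuspidal or Eisenstein, and put $a=A_\pi(1,p)$. By \cite[\S1.4]{BC}, its oldforms of level $p$ are spanned by three vectors with Fourier coefficients $A^{(0)}=A_\pi$,
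$$A^{(1)}(\n)=\sqrt p\Big(A_\pi\Big(\frac{n_1}p,pn_2\Big)+A_\pi\Big(n_1,\frac{n_2}p\Big)\Big),\qquad A^{(2)}(\n)=pA_\pi\Big(\frac{n_1}p,n_2\Big),$$
and normalized Gram matrix
$$\mathcal G=\frac1P\begin{pmatrix}P&\sqrt p(p+1)a&p\bar a\\ \sqrt p(p+1)\bar a&P+p|a|^2&\sqrt p(p+1)a\\ pa&\sqrt p(p+1)\bar a&P\end{pmatrix}.$$
Let $B^{(0)},B^{(1)},B^{(2)}$ be the Fourier coefficients of an orthonormal basis, and put $\mathcal R_\pi(\m,\n)=\sum_j\overline{B^{(j)}(\m)}B^{(j)}(\n)$.

\begin{lemma}\label{old}
If $p$ is large and $p\nmid mn_1n_2$, then
$$\mathcal R_\pi\big(\m,(p^in_1,p^jn_2)\big)=\overline{A_\pi(\m)}A_\pi(\n)\varrho(i,j),$$
where $\varrho(i,j)\ll(1+i+j)^3p^{\theta(2i+j)}$ and $\varrho(1,1)\ll1$.
\end{lemma}

\textbf{Proof.} By multiplicativity the formula holds with $\varrho(i,j)=\sum_kx_kA^{(k)}(p^i,p^j)$, where $(x_0,x_1,x_2)\mathcal G=(1,0,0)$. We have $\det\mathcal G\asymp1$, and the numbers $x_kP^2\det\mathcal G$ are
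$$P^2-p^2|a|^2,\qquad\sqrt p(p+1)(p\bar a^2-Pa),\qquad p(p+1)^2a^2-p(P+p|a|^2)\bar a.$$
Hence $x_0\ll1$, $x_1\ll p^{\theta-1/2}$ and $x_2\ll p^{2\theta-1}$. This gives the first bound, since $A_\pi(p^i,p^j)\ll(1+i+j)^3p^{\theta(i+j)}$. At $(p,p)$ the three coefficients $A^{(k)}$ are $|a|^2-1$, $\sqrt p\,a^2$ and $pa$. Therefore
$$\varrho(1,1)\,P^2\det\mathcal G=-P^2+\big(P(p+1)+p^2\big)|a|^2-p(p+1)a^3\ll p^4.\qquad\qed$$

\subsection{Quadratic congruences}

For $d\in\N$, $a\in\Z$ and an integer $n\ne0$ define
$$\lambda_d(a)=\frac1d\sum_{x\bmod d}S(0,x^2-a;d),\qquad\vartheta(n,a)=\sum_{b^2d=|n|}\lambda_d(a).$$
Opening the Kloosterman sum and rescaling $c$, we find
\begin{equation}\label{mean}
\frac1d\sum_{c\bmod d}S(-\eta c^2,a;d)=\lambda_d(\eta a)\qquad(\eta=\pm1).
\end{equation}
As a function of $d$, $\lambda_d(a)$ is the convolution of the M\"obius function with the number of square roots of $a$ modulo $d$. Thus $\vartheta(n,a)=\prod_\ell\vartheta_\ell(n,a)$, where $\vartheta_\ell(n,a)=\vartheta(\ell^{v(n)},a)$. This factor makes sense for $n,a\in\Z_\ell$, $n\neq0$. It depends on $a$ only modulo $n$, and it does not change when $a$ is multiplied by the square of a unit.

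The series $\sum_{n\ge1}\vartheta(n,a)n^{-s}$ is Zagier's $L$-series of discriminant $4a$. If $4a=Dt^2\ne0$ and $j=v(t)$, then \cite[Proposition 3]{Za} gives
$$\sum_{e\ge0}\vartheta(\ell^e,a)x^e=\sum_{0\le i<j}(\ell x^2)^i+\frac{(\ell x^2)^j}{1-\chi_D(\ell)x}.$$
We read off three facts:
\begin{gather}
|\vartheta_\ell(n,a)|\le\ell^{\min(v(n),v(4a))/2};\label{th1}\\
\vartheta_\ell(n,a)=(\tfrac a\ell)^{v(n)}\quad\text{if }\ell\nmid2a;\label{th2}\\
(n,a)_\ell\,\vartheta_\ell(n,a)\text{ is independent of $n$ in the range }v(n)\ge v(4a).\label{th3}
\end{gather}
Indeed, the value in \eqref{th3} is $\ell^j$ if $\ell\nmid D$ and $0$ otherwise.

\subsection{Functions of Gau{\ss} type}

Let $8\mid Q$ and $K>0$. We say that a function $g$ on $\N$ has \emph{type} $(Q,K)$ if for $f_1\mid Q^\infty$ and $(f_2,Q)=1$
$$g(f_1f_2)=\delta_{f_2\text{ squarefree}}\sqrt{f_2}\;\omega(f_1,f_2),$$
where $\omega(f_1,f_2)$ is bounded by $Kf_1$, vanishes unless $f_1\mid Q$, and depends on $f_2$ only through its class in $(\Z/Q\Z)^\times$ modulo squares.

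\begin{lemma}\label{gauss}
Let $g$ have type $(Q,K)$. There are functions $\mathcal L_D(s;g)$, zero unless $D\mid Q$, such that $(s-\frac23)\mathcal L_D(s;g)$ is holomorphic in $\Re s>0$ and
$$\sum_D|(s-\tfrac23)\mathcal L_D(s;g)|\ll_\eps|s|^2KQ^{1+\eps}\qquad(\Re s\ge\eps).$$
For $\Re s>1$ and every prime $p\nmid Q$ they satisfy
\begin{align*}
\zeta(3s)\sum_f\frac{g(f)}{f^{(1+3s)/2}}&=\sum_D\mathcal L_D(s;g),\\
\zeta^{(p)}(3s)\sum_{p\mid f}\frac{g(f)}{f^{(1+3s)/2}}&=\sum_D\Big(\frac{\chi_D(p)}{p^{3s/2}}-\frac1{p^{3s}}\Big)\mathcal L_D(s;g).
\end{align*}
\end{lemma}

\textbf{Proof.} Expand $\omega(f_1,f_2)=\sum_{D\mid Q}\omega_D(f_1)\chi_D(f_2)$, so that $|\omega_D(f_1)|\le Kf_1$, and put
$$\mathcal L_D(s;g)=L(\tfrac{3s}2,\chi_D)\prod_{\ell\mid Q}\frac{1-\chi_D(\ell)\ell^{-3s/2}}{1-\ell^{-3s}}\sum_{f_1\mid Q}\frac{\omega_D(f_1)}{f_1^{(1+3s)/2}}.$$
The identities follow by comparing Euler products. The estimate follows from the convexity bound for $L(3s/2,\chi_D)$.\qed

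\medskip

The next function arises from the Weyl elements $w_4$ and $w_5$.

\begin{lemma}\label{short}
For $\eta=\pm1$ the function
$$g^\eta(f)=\sums_{y\bmod f}e\Big(\frac{m_1y}f\Big)\vartheta(m_2f,\eta m_2y)$$
has type $(8m^2,2\sqrt m)$. If $m=1$, then $g^\eta(f)=\sum_{|D|=f}\chi_D(\eta)\sqrt D$, where $\sqrt{D}=i\sqrt{|D|}$ for $D<0$.
\end{lemma}

\textbf{Proof.} Let $Q=8m^2$. By the Chinese remainder theorem $g^\eta=\prod_\ell g_\ell$ with
$$g_\ell(f)=\sum_{y\in(\Z_\ell/f)^\times}\psi_\ell(m_1y/f)\,\vartheta_\ell(m_2f,\eta m_2y).$$
This does not change if $f$ is multiplied by the square of a unit. Let $t=\eta m_1/m_2$. For $\ell\nmid Q$ we get from \eqref{th2}
\begin{equation}\label{good}
g_\ell(f)=\sum_{y\in(\Z_\ell/f)^\times}\Big(\frac y\ell\Big)^{v(f)}\psi_\ell\Big(\frac{ty}f\Big).
\end{equation}
The product of \eqref{good} over $\ell\nmid Q$ vanishes unless $f_2$ is squarefree. In that case it is the Gau{\ss} sum $(\frac{tf_1}{f_2})(\chi_{-4}(f_2)f_2)^{1/2}$, which has the required shape. For $\ell\mid Q$, averaging over $y\mapsto yu$ with $u\in1+4\ell\Z_\ell$ shows that $g_\ell(f)=0$ unless $v(f)\le v(4\ell m_1)\le v(Q)$. The bound for $\omega$ follows from \eqref{th1}.

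Now let $m=1$. The terms $b>1$ in the definition of $\vartheta(f,\eta y)$ contribute nothing, as the shift $y\mapsto y+f/\ell$ with $\ell\mid b$ shows. On units, $\lambda_f$ is the sum of the primitive real characters modulo $f$. Indeed, counting square roots gives $\lambda_\ell=(\frac\cdot\ell)$ for odd $\ell$, $\lambda_4=\chi_{-4}$, $\lambda_8=\chi_8+\chi_{-8}$, and zero for all other prime powers. The last claim follows.\qed

\medskip

The corresponding result for the long Weyl element is the main arithmetic input of the paper.

\begin{lemma}\label{long}
Let $\eta=\pm1$, $r\in\N$, $M=m_1r$, $q=16M$ and $K=2r\sqrt M$. For $f\in\N$ and $n\ne0$ put
$$R(n,f)=(n,\eta)_\infty\sums_{\substack{\alpha\bmod f\\ f\mid M+n\alpha}}\vartheta\Big(n,\eta\frac{M+n\alpha}f\Big)S\Big(m_2,\frac{M\bar\alpha+n}f;r\Big).$$
Then $R(\cdot,f)$ extends to a function on $\Z$ of period $qf$. Its Fourier coefficients
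$$g^\eta_{r,k}(f)=\frac1q\sum_{n\bmod qf}R(n,f)\,e\Big(\frac{kn}{qf}\Big)$$
are bounded by $Kf$. For $k\ne0$ the function $g^\eta_{r,k}$ has type $(qk^2,K)$. Moreover $g^\eta_{r,0}(f)=0$ if some prime $\ell\nmid2M$ divides $f$ exactly once.
\end{lemma}

\textbf{Proof.} The numbers $A=(M+n\alpha)/f$ and $B=(M\bar\alpha+n)/f$ are well defined modulo $n$ and modulo $M$, respectively. Factor $S(m_2,B;r)=\prod_\ell S_\ell(B)$, where $S_\ell$ is a function on $\Z_\ell/r$ bounded by $\ell^{v(r)}$. The product formula for the Hilbert symbol gives $R=\prod_\ell R_\ell$ with
$$R_\ell(n,f)=\sum_{\substack{\alpha\in(\Z_\ell/f)^\times\\ f\mid M+n\alpha}}(n,\eta Mf)_\ell\,\vartheta_\ell(n,\eta A)\,S_\ell(B).$$
If $\ell\nmid f$, there is one term and we take $\alpha=0$. By \eqref{th2}, $R_\ell=1$ for $\ell\nmid2Mf$.

Let $n'\equiv n\pmod{qf}$ with $nn'\ne0$. Passing from $n$ to $n'$ changes neither the range of $\alpha$ nor $S_\ell(B)$. It replaces $A$ by some $A'\equiv A\pmod q$, and $A'=A=M/f$ if $\ell\nmid f$. We claim that $(n,\eta Mf)_\ell\vartheta_\ell(n,\eta A)$ is unchanged.
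\begin{itemize}
\item Suppose $v(n)\ge v(4Mf)$. Then the same holds for $n'$. Both $A$ and $A'$ equal $M/f$ up to squares of units, and \eqref{th3} applies.
\item Suppose $v(n)<v(4Mf)$. Then $n'/n$ is the square of a unit, which settles the case $\ell\nmid f$. Let $\ell\mid f$. If $v(n)\le v(M)$, then $A'\equiv A\pmod n$. If $v(n)>v(M)$, then $v(A)<v(M)$, so $A'/A$ is the square of a unit.
\end{itemize}
This proves the periodicity. It follows that $g^\eta_{r,k}=\prod_\ell g_\ell$ with
$$g_\ell(f)=\ell^{-v(q)}\sum_{n\in\Z_\ell/qf}R_\ell(n,f)\,\psi_\ell\Big(\frac{kn}{qf}\Big).$$
Since $fA-n\alpha=M$, \eqref{th1} gives $|g_\ell(f)|\le\ell^{v(fr)+v(4M)/2}$. The substitution $(n,\alpha)\mapsto(u^2n,u^{-2}\alpha)$ shows that $g_\ell(u^2f)=g_\ell(f)$ for units $u$. If $\ell\nmid2M$ and $\ell\mid f$, then $R_\ell(n,f)=(\frac n\ell)^{v(f)}$. So for all $\ell\nmid2M$ the factor $g_\ell$ is given by \eqref{good} with $t=k/q$. This proves the claim for $k=0$.

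For $k\ne0$ it remains to show that $g_\ell(f)=0$ if $\ell\mid qk^2$ and $v(f)>v(qk^2)$. Choose $\alpha\in\Z_\ell^\times$ and put $\beta=\alpha^{-1}$. Then $n=fB-M\beta$ and $A=B/\beta$. Since $v(f)>v(4M)$, the number $n$ equals $-M\beta$ up to the square of a unit. Hence $g_\ell(f)$ is a multiple of
$$\int_{\Z_\ell}\int_{\Z_\ell^\times}(-M\beta,\eta Mf)_\ell\,\vartheta_\ell(M,\eta B/\beta)\,S_\ell(B)\,\psi_\ell\Big(\frac{kB}q-\frac{k\beta}{16f}\Big)\,d\beta\,dB.$$
All factors except the last are invariant under $\beta\mapsto\beta u$ with $u\in1+4\ell\Z_\ell$. As $v(f)>v(\ell k)$, the average of the last factor over these $u$ is zero.\qed

\section{A mean value on ${\rm GL}(2)$}

For holomorphic forms the following bound is due to Iwaniec and Michel \cite{IM}. We follow their idea of reducing it to the quadratic large sieve.

\begin{prop}\label{gl2}
Let $\phi$ run over the Hecke--Maa{\ss} newforms of level $p$ and trivial character with spectral parameter $|t_\phi|\preccurlyeq1$. If $1/2\le\Re s\le1$ and $|s|\preccurlyeq1$, then $\sum_\phi|L(s,\sym\phi)|^2\preccurlyeq p$.
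\end{prop}

\textbf{Proof.} The function $L(s,\sym\phi)=\zeta^{(p)}(2s)\sum_n\lambda_\phi(n^2)n^{-s}$ has conductor $p^2$. By the approximate functional equation it suffices to prove
\begin{equation}\label{dyadic}
\sum_\phi\Big|\sum_n\lambda_\phi(n^2)V(n/N)\Big|^2\preccurlyeq pN
\end{equation}
for $N\preccurlyeq p$ and smooth $V$ supported in $[1,2]$ with $V^{(j)}\ll_jp^{O(j\eps)}$.

For dyadic $1\le T\preccurlyeq1$ we use the Kuznetsov formula for $\Gamma_0(4p)$ with the test function $e^{-(t/T)^2}\prod_{0\le j\le J}(t^2+(j+\frac12)^2)T^{-2}$, where $J$ is large in terms of $\eps$. Its Bessel transform $\mathcal J$ satisfies $\mathcal J(x)\ll T^2x^{2J}$ for $x\le1$. By the asymptotic expansion of the $J$-Bessel function,
$$\mathcal J(x)=\sum_\pm e(\pm2x)W_\pm(x),\qquad x^jW_\pm^{(j)}(x)\ll_jT^{O(j+1)}x^{-1/2}.$$
The harmonic weights are $\gg p^{-1-O(\eps)}$. By positivity, \eqref{dyadic} therefore follows if we show that $\sum_c|\mathcal O_c|\preccurlyeq N$, where $c\preccurlyeq N^2$ runs over multiples of $4p$ and
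$$\mathcal O_c=\frac1c\sum_{n_1,n_2}V(n_1/N)\overline{V(n_2/N)}\,S(n_1^2,n_2^2;c)\,\mathcal J(n_1n_2/c).$$

We apply Poisson summation in $n_2$. At the frequency $k$ the character sum is $\sum_{x\bmod c}S(0,x^2+kx+n_1^2;c)$. It vanishes for odd $k$, by the shift $x\mapsto x+c/2$. For $k=2l$ it equals $c\lambda_c(l^2-n_1^2)$. With $a=l\mp n_1$ and $b=l\pm n_1$ we obtain
\begin{gather*}
\mathcal O_c=\frac1c\sum_\pm\sum_{a\equiv b\bmod 2}\lambda_c(ab)F_\pm(a,b),\\
F_\pm(a,b)=V\Big(\frac{n_1}N\Big)\int\overline{V\Big(\frac yN\Big)}W_\pm\Big(\frac{n_1y}c\Big)e\Big(-\frac{2ay}c\Big)dy,\qquad n_1=\pm\frac{b-a}2.
\end{gather*}
Up to a negligible error, $|a|\preccurlyeq c/N$ and $|b|\preccurlyeq N$. In this range $a^ib^j\partial_a^i\partial_b^jF_\pm\ll p^{O((i+j+1)\eps)}\sqrt c$.

Since $4\mid c$, the evaluation of quadratic Gau{\ss} sums gives
$$\lambda_c(n)=c^{-1/2}\big(\tau(\chi_+,-n)+i\tau(\chi_-,-n)\big),\qquad\tau(\chi,n)=\sum_{x\bmod c}\chi(x)e(nx/c),$$
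where $\chi_\pm=(\frac{\pm c}\cdot)$. If $\chi$ is induced by the primitive character $\chi^*$ modulo $c^*$, then by \cite[Lemma 3]{Sh}
$$\tau(\chi,n)=\tau(\chi^*)\sum_{d\mid(n,c/c^*)}d\,\mu\Big(\frac c{c^*d}\Big)\chi^*\Big(\frac c{c^*d}\Big)\chi^*\Big(\frac nd\Big).$$

A principal character occurs only if $c$ is a square. Then $p^2\mid c$, so there are $\preccurlyeq1$ such $c$. The bound $|\tau(\chi,ab)|\le(ab,c)$ shows that each contributes $\preccurlyeq N$, including the terms with $ab=0$.

For non-principal $\chi$ the terms with $ab=0$ vanish. We split $\pm a$ and $\pm b$ smoothly into dyadic ranges and apply Mellin inversion. The series $\sum\chi^*(ab/d)a^{-s_1}b^{-s_2}$, taken over $a\equiv b\bmod2$ with $d\mid ab$, equals $L(s_1,\chi^*)L(s_2,\chi^*)$ times a finite Euler product. This product is $\ll d^{-1/2+\eps}$ on $\Re s_1=\Re s_2=1/2$. Hence $\chi$ contributes
$$\preccurlyeq\frac1c\cdot\frac{\sqrt{c^*}}{\sqrt c}\sum_{d\mid c/c^*}\sqrt d\cdot c\int_{|t|\preccurlyeq1}|L(\tfrac12+it,\chi^*)|^2dt\preccurlyeq\int_{|t|\preccurlyeq1}|L(\tfrac12+it,\chi^*)|^2dt$$
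to $\mathcal O_c$. These $L$-values are represented by Dirichlet polynomials of length $\preccurlyeq N$. Write $c=4pk_1k_2^2$ with $k_1$ squarefree, and absorb the character modulo $p$ into the coefficients. Heath-Brown's large sieve \cite{HB} in the variable $k_1$ then bounds the sum over $c$ by $\preccurlyeq N^2/p+N\preccurlyeq N$.\qed

\section{The Kuznetsov formula}

\subsection{Test functions and Mellin transforms}

We work on the plane $\mu_1+\mu_2+\mu_3=0$ and use the classes of \cite[Definition 1]{BC}.

\begin{defi}\label{def1}
The class $\tilde{\mathcal H}(A)$ consists of the symmetric functions that are holomorphic in the tube $|\Re\mu_j|\le A$, decay there faster than any power of $\|\mu\|$, and vanish whenever some $\mu_i-\mu_j$ is an odd integer in $[-A,A]$. Such a function lies in $\mathcal H(A)$ if it also vanishes whenever some $\frac12+\mu_i+\mu_j$, $i\le j$, is an even integer in $[-A,A]$.
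\end{defi}

Let $H\in\tilde{\mathcal H}(1000)$ and $\spec(\mu)=\prod_{i<j}(\mu_i-\mu_j)\tan\frac\pi2(\mu_i-\mu_j)$. Let $\nu\in\{0,1\}$ and $\bnu=(\nu_1,\nu_2)\in\{0,1\}^2$, and put $\nu_3=|\nu_1-\nu_2|$. For $z,z_1,z_2$ with real parts $x,x_1,x_2\in(0,1/2)$ define
\begin{align*}
\M_\nu(z)&=\int_{\Re\mu=0}H(\mu)\prod_j\gamma_\nu(z-\mu_j)\spec(\mu)\,d\mu,\\
\M_{\bnu}(z_1,z_2)&=\frac1{\gamma_{\nu_3}(z_1+z_2)}\int_{\Re\mu=0}H(\mu)\prod_j\gamma_{\nu_1}(z_1-\mu_j)\gamma_{\nu_2}(z_2+\mu_j)\spec(\mu)\,d\mu.
\end{align*}

\begin{lemma}\label{mellin}
These functions continue holomorphically to $-400\le x,x_1,x_2<1/2$, where
$$\M_\nu(z)\ll(1+|z|)^{3x-1},\qquad\M_{\bnu}(z_1,z_2)\ll(1+|z_1|)^{2x_1-x_2}(1+|z_2|)^{2x_2-x_1}.$$
The implied constants are $\ll\sup|H(\mu)|(1+\|\mu\|)^{O(1)}$, the supremum being taken over the tube.
\end{lemma}

\textbf{Proof.} The function $H\spec$ is holomorphic and rapidly decaying in $|\Re\mu_j|\le450$, and it vanishes on the hyperplanes $\mu_i-\mu_j\in2\Z$. The poles of $\gamma_\nu(z)$ are simple and lie at $z=-n$ with $0\le n\equiv\nu\bmod2$. Away from them $\gamma_\nu(z)\ll(1+|z|)^{x-1/2}$.

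Put $w=z+n$ and let $\Re w$ pass through 0. Expand $\prod_j(w-\mu_j)^{-1}$ into partial fractions. The denominators $\mu_i-\mu_j$ are absorbed by $\spec$, so $\M_\nu$ becomes a sum of three equal Cauchy integrals. Its continuation is thus obtained by adding a constant multiple of the residue at $\mu_1=w$, integrated over
\begin{equation}\label{line1}
\mu=(w,-\tfrac w2+\tau,-\tfrac w2-\tau),\qquad\tau\in i\R.
\end{equation}
On this line the poles of $\gamma_\nu(z-\mu_j)$, $j=2,3$, lie on $\mu_1-\mu_j\in2\Z$ and are cancelled. So the added term is holomorphic and rapidly decaying in $z$. The original integral is $\ll(1+|z|)^{3x-3/2}$ for $x\notin\Z$. The claim for all $x$ follows by convexity.

For $\M_{\bnu}$ we first move $z_2$ to the left, to some $x_2\notin\Z$. With $w'=z_2+n'$ this adds residual integrals over
\begin{equation}\label{line2}
\mu=(\tfrac{w'}2+\tau,\tfrac{w'}2-\tau,-w'),\qquad\tau\in i\R,
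\end{equation}
in which the poles of $\gamma_{\nu_2}(z_2+\mu_j)$, $j=1,2$, are cancelled. Then we move $z_1$ to the left. The original integral produces integrals over \eqref{line1}. Poles crossing the contours \eqref{line1} or \eqref{line2} produce double residues at $\mu=(w,w'-w,-w')$, up to permutation, with $\Re w,\Re w'<0$.

In a double residue the poles of $\gamma_{\nu_1}(z_1-\mu_2)\gamma_{\nu_2}(z_2+\mu_2)$ are cancelled as before. The factor $\gamma_{\nu_1}(z_1-\mu_3)\gamma_{\nu_2}(z_2+\mu_1)$ has at most double poles on $\mu_1-\mu_3\in2\Z$, and $\spec$ lowers their order by one. The integrals over \eqref{line1} and \eqref{line2} each contain just one such factor that is independent of $\tau$. Hence every term has at most simple poles, and these lie on $z_1+z_2\in-\nu_3-2\N_0$. They are cancelled by the zeros of $1/\gamma_{\nu_3}(z_1+z_2)$.

Since $\sum_j\mu_j=0$, each term is $\ll\prod_i(1+|z_i|)^{3x_i-3/2}$ for generic $(x_1,x_2)$, before the division by $\gamma_{\nu_3}$. Also $1+|z_1+z_2|\le(1+|z_1|)(1+|z_2|)$. This gives the stated bound with room to spare. Bochner's tube theorem and convexity cover the remaining $(x_1,x_2)$.\qed

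\medskip

The transforms $\Phi_{w_4}$ and $\Phi_{w_6}$ of \cite[\S5.1]{BC} and \cite[\S2]{BL} are integrals of $H\spec$ against Barnes integrals of the gamma quotients above. Insert a factor $e^{\delta z^2}$ for each Barnes variable, interchange the integrations, shift the contours by Lemma \ref{mellin}, and let $\delta\to0$. Up to normalization the transforms then become
\begin{align}
\Phi_4(y)&=\int_{(x)}\big(\kappa_0\M_0(z)+\sgn(y)\kappa_1\M_1(z)\big)|y|^{-z}\frac{dz}{2\pi i},\label{phi4}\\
\Phi_6(y_1,y_2)&=\sum_{\bnu}\kappa_{\bnu}\sgn(y_1)^{\nu_1}\sgn(y_2)^{\nu_2}\int_{(x_1)}\int_{(x_2)}\frac{\M_{\bnu}(z_1,z_2)}{|y_1|^{z_1}|y_2|^{z_2}}\frac{dz_2\,dz_1}{(2\pi i)^2}.\label{phi6}
\end{align}
These converge absolutely for $x<0$, and for $2x_1-x_2<-1$, $2x_2-x_1<-1$, respectively. The $\kappa$'s are absolute constants, and we only need to know that $\kappa_1=\pm i\kappa_0\ne0$. The sign convention for $\mu$ in the kernels is also immaterial: the proofs are the same if $H(\mu)$ is replaced by $H^-(\mu)=H(-\mu)$ in the definition of $\M_\nu$ and $\M_{\bnu}$.

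\subsection{Kloosterman sums}

Write $\m^*=(m_2,m_1)$, and define
\begin{multline*}
U(\m,\n;d,f;H)=\frac{\delta_{m_2f=n_1d}}{df}\sum_{\eta=\pm1}\ \sums_{y\bmod f}e\Big(\frac{m_1\bar y}f\Big)\\
\times S(-\eta n_2,m_2y;d)\,\Phi_4\Big(\frac{\eta m_1m_2n_2}{d^2f}\Big).
\end{multline*}
The three Kloosterman terms for $\Gamma_0(p)$ are
$$S_4=\sum_d\sum_{p\mid f}U(\m,\n;d,f;H),\qquad S_5=\sum_{p\mid d}\sum_fU(\m^*,\n^*;d,f;H^-)$$
and, with the abbreviation $n=-\eta_2n_1d$,
\begin{multline*}
S_6=\sum_{\eta_1,\eta_2=\pm1}\sum_{p\mid f}\sum_{d,r}\frac1{fdr}\sums_{\substack{\alpha\bmod f\\ f\mid m_1r+n\alpha}}S\Big(-\eta_1n_2,\frac{m_1r+n\alpha}f;d\Big)\\
\times S\Big(m_2,\frac{m_1r\bar\alpha+n}f;r\Big)\Phi_6\Big(\frac{\eta_1m_1n_2r}{fd^2},\frac{\eta_2m_2n_1d}{fr^2}\Big).
\end{multline*}
These are the terms of \cite[\S5.3]{BC} in different coordinates. In $S_4$ and $S_5$ the moduli are $d$ and $df$, and we have used that for $d\mid m_2f$
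$$\tilde S(a,m_2,m_1;d,df)=d\sums_{y\bmod f}e(m_1\bar y/f)\,S(a,m_2y;d).$$
In $S_6$ the moduli are $fd$ and $fr$, and we have inserted the decomposition of K{\i}ral and Nakasuji \cite[Theorem 5.10]{KN}. As they show, its pieces belonging to $\Gamma_0(p)$ are exactly those with $p\mid f$. For each choice of signs and moduli, the coefficient of $\Phi_4$ or $\Phi_6$ is trivially bounded by 1.

\subsection{The spectral side}

Let
$$\mathcal K(\m,\n;H)=\int_{\rm new}H(\mu_\pi)\overline{A_\pi(\m)}A_\pi(\n)\,d\pi+\int_{\rm old}H(\mu_\pi)\mathcal R_\pi(\m,\n)\,d\pi.$$
The old part runs over the generic spectrum of level 1. Its measure is independent of $p$ and has polynomial growth. The new part consists of the $\pi\in\mathcal B(p)$, with weight $L(1,\pi,\Ad)^{-1}$, and of the Eisenstein series $\pi=(\phi,z)$. Here $\phi$ is a Maa{\ss} newform of level $p$, $z\in i\R$, $\mu_\pi=(z+it_\phi,z-it_\phi,-2z)$, and the measure is $\asymp|dz|/(L(1,\phi,\Ad)|L(1+3z,\phi)|^2)$.

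The Kuznetsov formula (\cite[Theorem 6]{BBM}, in the form of \cite[\S5.3]{BC}) states that
\begin{equation}\label{kuz}
\mathcal K(\m,\n;H)=P\big(\delta_{\m=\n}\Delta(H)+S_4+S_5+S_6\big),
\end{equation}
where $\Delta(H)=\kappa\int_{\Re\mu=0}H(\mu)\spec(\mu)d\mu$ with an absolute constant $\kappa\ne0$. The Rankin--Selberg and Langlands normalizations of $L(1,\pi,\Ad)$ at $p$ differ by a factor $1+O(1/p)$ independent of $\pi$, which does not affect our theorems. A standard consequence of \eqref{kuz} and positivity is
\begin{equation}\label{count}
\sum_{\pi\in\mathcal B(p),\ \|\mu_\pi\|\le T}L(1,\pi,\Ad)^{-1}\preccurlyeq p^2T^{O(1)}\qquad(T\ge1).
\end{equation}

\section{Proof of Theorem \ref{thm1}}

The constants $C_1$ and $c_D$ will be defined and bounded without reference to $p$. By convexity and \eqref{count} we have $\mathfrak S_p(\m)\preccurlyeq p^{11/4}m^{1/2}$. So if $m>p^{1/4}$, or if $p$ is bounded, every term in the theorem is $\preccurlyeq pm^8$. We may therefore assume that $p$ is large and
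\begin{equation}\label{range}
m\le p^{1/4}.
\end{equation}
We write $\sigma=\Re s$, and implied constants may depend polynomially on $|s|$.

\subsection{An unbalanced approximate functional equation}

As in \cite{BC}, we use a polynomial to remove the poles of the gamma factors. Let
$$\Pi(s,\mu)=\prod_{0\le n\le1000}\prod_{i\le j}(s+2n+\mu_i+\mu_j)$$
and
$$h_s(\mu)=h(\mu)\frac{\Pi(1-s,\mu)}{\Pi(1/2,\mu)},\qquad h_s^\vee(\mu)=h(\mu)\frac{\Pi(s,\mu)}{\Pi(1/2,\mu)}\prod_{i\le j}\gamma_0(s+\mu_i+\mu_j).$$
For $\sigma>0$ both functions lie in $\tilde{\mathcal H}(1000)$. They are holomorphic in $s$ and of polynomial growth in vertical strips, and $h_{1/2}=h$. Put
$$G(s)=-144\,s(1-s)(s-\tfrac13)(s-\tfrac23)\,e^{(s-1/2)^2},$$
so that $G(1/2)=1$ and $G(1-s)=G(s)$. Finally let
$$\mathcal I_Z[F]=\int_{(100)}F(s)Z^{s-1/2}\frac{G(s)}{s-1/2}\frac{ds}{2\pi i},\qquad X=p^{2+\eps},\quad Y=p^{1-\eps},$$
with $\eps$ small. Since $XY=p^3$, a contour shift and \eqref{fe} give for $\pi\in\mathcal B(p)$
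$$h(\mu_\pi)L(\tfrac12,\pi,\sym)=\mathcal I_X\big[h_s(\mu_\pi)L(s,\pi,\sym)\big]+\epsilon_\pi\mathcal I_Y\big[h_s^\vee(\mu_\pi)L(s,\tilde\pi,\sym)\big].$$
As $Y=p^{1-\eps}$, a shift far to the right shows that the Euler factor at $p$ can be dropped from the second term with a negligible error. By \eqref{series} and \eqref{root}, $\mathfrak S_p(\m)$ is then, up to a negligible error, the contribution of $\mathcal B(p)$ to $\mathcal I_X[\mathcal Z]+\mathcal I_Y[\mathcal Z^\vee]$, where
\begin{align*}
\mathcal Z(s)&=\zeta^{(p)}(3s)\sum_{b,c}\frac{\mathcal K(\m,(b^2,c^2);h_s)}{(b^2c)^s},\\
\mathcal Z^\vee(s)&=\zeta^{(p)}(3s)\sum_{p\nmid bc}\frac{p^{-1/2}\mathcal K(\m,(c^2,b^2);h_s^\vee)-p^{1/2}\mathcal K(p\m,(c^2,b^2);h_s^\vee)}{(b^2c)^s}.
\end{align*}

\subsection{Oldforms and Eisenstein series}

A representation $\pi$ of level 1 contributes
$$h_s(\mu_\pi)\overline{A_\pi(\m)}L^{(p)}(s,\pi,\sym)\sum_{i,j\ge0}\frac{\varrho(2i,2j)}{p^{(2i+j)s}}$$
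to $\mathcal Z(s)$, and it contributes
$$h_s^\vee(\mu_\pi)\overline{A_\pi(\m)}L^{(p)}(s,\tilde\pi,\sym)\big(p^{-1/2}\varrho(0,0)-p^{1/2}\overline{\varrho(1,1)}\big)$$
to $\mathcal Z^\vee(s)$. We move to $\sigma=1+\eps$ and use \eqref{edge} and Lemma \ref{old}. The sum over $i,j$ is bounded since $2\theta<1$. So the old part is $\preccurlyeq m(X^{1/2}+p^{1/2}Y^{1/2})\preccurlyeq mp$.

For $\pi=(\phi,z)$ the number \eqref{root} still has modulus 1, and the series \eqref{series} equals
$$L(s-2z,\sym\phi)\,L(s+z,\phi)\,\zeta(s+4z).$$
Its pole at $s=1+2\mu_3$ is cancelled by the factor $\Pi(1-s,\mu)$ in $h_s$. The dual series has a pole at $s=1-2\mu_3$, which is cancelled by the factor $\gamma_0(s+2\mu_3)$ in $h_s^\vee$. We can thus move to $\sigma=1/2+\eps$. Up to a negligible error $|s|,|z|,|t_\phi|\preccurlyeq1$. The density of $d\pi$ is then $\preccurlyeq1$, by the usual lower bounds for $L(1,\phi,\Ad)$ and $L(1+3z,\phi)$. The spectral large sieve gives $\sum_\phi|L(s\pm z,\phi)|^2\preccurlyeq p$. By Cauchy--Schwarz and Proposition \ref{gl2}, these Eisenstein series also contribute $\preccurlyeq mp$. We conclude that
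\begin{equation}\label{complete}
\mathfrak S_p(\m)=\mathcal I_X[\mathcal Z]+\mathcal I_Y[\mathcal Z^\vee]+O\big(p^{1+O(\eps)}m\big).
\end{equation}

\subsection{The Kuznetsov formula and the small terms}

We insert \eqref{kuz} on the line $\sigma=100$. Put
$$E=p^{14}(m/p)^{3\sigma},\qquad E^\vee=p^{14}(m/p^{3/2})^\sigma.$$
By \eqref{range}, $E\le p^{-211}$ and $E\le E^\vee\le p^{-111}$. Hence errors $O(E)$ in $\mathcal Z/P$ and $O(E^\vee)$ in $\mathcal Z^\vee/P$ contribute $O(1)$ to \eqref{complete}.

The diagonal contributes $Z_0(s)+O(E)$ to $\mathcal Z/P$, where
$$Z_0(s)=\delta_\square\,\zeta(3s)(m_1^2m_2)^{-s/2}\Delta(h_s).$$

In the term $S_5$ of $\mathcal Z$ we have $p\mid d$ and $m_1f=c^2d$, so the argument of $\Phi_4$ has modulus at most $m^2b^2/d^3$. The bound $\Phi_4(y)\ll|y|^{\sigma-1}$ shows that this term is $\ll m^{2\sigma}p^{3-3\sigma}\le E$.

The two terms $S_4$ of $\mathcal Z^\vee$ are handled in the same way, using $p\mid f$ and $p\nmid c$. In the first, $m_2f=c^2d$ forces $p\mid d$. In the second, $pm_2f=c^2d$ forces $p^2\mid d$, and the argument has modulus at most $m^2b^2/(d/p)^3$. Both are $O(E)$.

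For the two terms $S_6$ of $\mathcal Z^\vee$ we use $\Phi_6(y_1,y_2)\ll|y_1|^{\sigma-4}|y_2|^{\sigma/2-1}$. With the twist $\m$ the general term, including the factor $(b^2c)^{-s}$, is
$$\ll m^\sigma b^{-8}c^{-2}r^{-2}d^{7-3\sigma/2}f^{5-3\sigma/2},$$
and $p\mid f$. With the twist $p\m$ this bound is multiplied by $p^{3\sigma/2-5}$. In that case, however, the condition $f\mid pm_1r\pm c^2d\alpha$ forces $p\mid d$. So both terms are $O(E^\vee)$.

It remains to treat $S_4$ and $S_6$ in $\mathcal Z$, and $S_5$ in $\mathcal Z^\vee$. We use the functional equation of the Hurwitz zeta function in the following form. Let $a(n)$ have period $N$, and put $\hat a(k)=\sum_{n\bmod N}a(n)e(kn/N)$. The left side of
\begin{equation}\label{hurwitz}
\sum_{n\ne0}\frac{a(n)\sgn(n)^\nu}{|n|^w}=\frac{\gamma_\nu(1-w)}{i^\nu N^w}\sum_{k\ne0}\frac{\hat a(k)\sgn(k)^\nu}{|k|^{1-w}}
\end{equation}
continues to all $w$, apart from a simple pole at $w=1$ with residue $2\hat a(0)/N$ when $\nu=0$, and the identity holds for $\Re w<0$. For $\Re w\le-1$ both sides are $\ll(N|w|)^{1-\Re w}\max|a|$.

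\subsection{The elements $w_4$ and $w_5$}

For $N\in\{1,p\}$ let
$$\mathcal U_N(s;\m;H)=\sum_{b,c}\frac1{(b^2c)^s}\sum_d\sum_{N\mid f}U(\m,(b^2,c^2);d,f;H).$$
Since $\Phi_4(y)\ll|y|^3$, this converges absolutely for $\sigma\ge10$. The term $S_4$ contributes $\zeta^{(p)}(3s)\,\mathcal U_p(s;\m;h_s)$ to $\mathcal Z/P$.

We next show that $\mathcal Z^\vee$ leads to $\mathcal U_1$. Let $p\nmid mn_1n_2$. Then $S(-\eta n_2,pm_2y;pd)$ vanishes if $p\mid d$, and it equals $-S(-\eta n_2,m_2\bar py;d)$ otherwise. In the latter case the condition $m_2f=n_1d$ gives $p\nmid f$, and we can substitute $y\mapsto py$. Thus
$$U(p\m,\n;pd,f;H)=-\frac{\delta_{p\nmid d}}p\,U(\m,\n;d,f;H).$$
Consequently the two terms $S_5$ in $\mathcal Z^\vee$ combine to $p^{-1/2}$ times a sum over \emph{all} $d$ and $f$. Inside $\mathcal I_Y$ we may restore the terms with $p\mid bc$ and the missing Euler factor of $\zeta(3s)$, again by a shift far to the right. Including the diagonal, we obtain
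\begin{equation}\label{dual}
\mathcal I_Y[\mathcal Z^\vee]=Pp^{-1/2}\,\mathcal I_Y[Z^\vee]+O(1),
\end{equation}
where
$$Z^\vee(s)=\zeta(3s)\Big(\delta_\square(m_1m_2^2)^{-s/2}\Delta(h_s^\vee)+\mathcal U_1\big(s;\m^*;(h_s^\vee)^-\big)\Big)$$
does not depend on $p$.

To continue $\mathcal U_N$, insert \eqref{phi4} with $x=-3$. The sum over $c$ is a Dirichlet series in $s+2z$ whose coefficients are even and have period $d$. Move the contour to $x=-J$, where $\max(3,\frac{\sigma+1}2)\le J\le400$. We cross a pole at $z=(1-s)/2$, whose residue is given by \eqref{mean}. There $b$ and $d$ occur only in the sum
$$\sum_{b^2d=m_2f}(b^2d)^{-s}\lambda_d(\eta m_2y)=(m_2f)^{-s}\vartheta(m_2f,\eta m_2y),$$
which is unchanged under $y\mapsto\bar y$. Therefore
\begin{equation}\label{UN}
\mathcal U_N(s;\m;H)=\sum_\eta\mathcal A^\eta(s)\sum_{N\mid f}\frac{g^\eta(f)}{f^{(1+3s)/2}}+\mathcal V_N(s),
\end{equation}
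where
$$\mathcal A^\eta(s)=\tfrac12\,m^{(s-1)/2}m_2^{-s}\big(\kappa_0\M_0(\tfrac{1-s}2)+\eta\kappa_1\M_1(\tfrac{1-s}2)\big)$$
and $\mathcal V_N$ is the contribution of the line $x=-J$. By \eqref{hurwitz} and Lemma \ref{mellin}, the integrand on this line decays like $|z|^{-J-\sigma}$, and
\begin{equation}\label{VN}
\mathcal V_N(s)\ll\sum_{N\mid f}\Big(\frac mf\Big)^J\sum_{b^2d=m_2f}\frac{d^{1-\sigma}}{b^{2\sigma}}\ll m^{J+1}N^{1-J}.
\end{equation}
So $\mathcal V_N$ is independent of $J$ and holomorphic in $0<\sigma\le100$.

For $N=1$ we use Lemmas \ref{gauss} and \ref{short}. They show that $Z^\vee$ continues to $0<\sigma\le100$ with at most simple poles at $1/3$ and $2/3$. Taking $J=3$, we get
\begin{equation}\label{bound1}
(s-\tfrac13)(s-\tfrac23)Z^\vee(s)\ll m^4\qquad(\eps\le\sigma\le1).
\end{equation}
For $N=p$ and $\sigma=100$ we take $J=3\sigma$. The same lemmas show that $S_4$ contributes
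\begin{equation}\label{w4}
p^{-3s/2}\sum_D\chi_D(p)Z_{4,D}(s)+O(E),\qquad Z_{4,D}(s)=\sum_\eta\mathcal A^\eta(s)\mathcal L_D(s;g^\eta),
\end{equation}
to $\mathcal Z/P$. Here $\mathcal A^\eta$ is formed with $H=h_s$.

\subsection{The long Weyl element}

Let $\sigma=100$ and $H=h_s$. We have to evaluate $\sum_{b,c}(b^2c)^{-s}S_6$ with $\n=(b^2,c^2)$. Insert \eqref{phi6} with $x_1=1-\sigma/2$ and $x_2=4-\sigma$. The summation variables then appear with the powers
$$c^{-s-2z_1}\,b^{-2s-2z_2}\,d^{2z_1-z_2}\,r^{2z_2-z_1}\,f^{z_1+z_2},$$
multiplied by coefficients bounded by 1. So everything converges absolutely.

The coefficients of the sum over $c$ are again even and of period $d$. We move $z_1$ to $x_1=10-2\sigma$. By \eqref{hurwitz} and Lemma \ref{mellin} the integrand on the new lines is
$$\ll m^{2\sigma}b^{-8}d^{-3}r^{-2}f^{14-3\sigma}|z_1|^{-3}|z_2|^{-2},$$
and this contributes $O(E)$.

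We are left with the residue at $z_1=(1-s)/2$. From now on $z_1$ has this value, and we write $\eta=\eta_1$ and $w=s+z_2$. By \eqref{mean}, the Kloosterman sum modulo $d$ is replaced with $\frac12\lambda_d(\eta(m_1r+n\alpha)/f)$. The powers of $b$ and $d$, including the factor $1/d$ in $S_6$, combine to $|n|^{-w}$, where $n=-\eta_2b^2d$. Summing over $b^2d=|n|$ turns $\lambda_d$ into $\vartheta$. With $R$ as in Lemma \ref{long}, the residue is
$$\sum_{\eta,\bnu}\kappa_{\eta,\bnu}\sum_r\sum_{p\mid f}\int_{(4-\sigma)}\M_{\bnu}(z_1,z_2)\frac{r^{2z_2-z_1-1}f^{z_1+z_2-1}}{m_1^{z_1}m_2^{z_2}}\sum_{n\ne0}\frac{R(n,f)\sgn(n)^\nu}{|n|^w}\frac{dz_2}{2\pi i}.$$
Here $\kappa_{\eta,\bnu}=\frac12\kappa_{\bnu}\eta^{\nu_1}(-1)^{\nu_2}$, and $\nu\in\{0,1\}$ is defined by $\sgn(n)^\nu=\sgn(n)^{\nu_2}(n,\eta)_\infty$.

By Lemma \ref{long} we can apply \eqref{hurwitz} with $N=16m_1rf$. We move $z_2$ to $x_2=-J$, where $\max(4,\sigma+3)\le J\le400$. The pole at $w=1$ contributes $\ll m^\sigma(fr)^{2-3\sigma/2}$ for each pair $f,r$. This contribution is a multiple of $g^\eta_{r,0}(f)$, so it vanishes unless $p^2\mid fr$. Its total is therefore $\ll m^\sigma p^{4-3\sigma}\le E$.

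On the new line the exponent of $f$ is $z_1+z_2-1-w=-(1+3s)/2$, which is independent of $z_2$. What remains is thus
\begin{equation}\label{after}
\sum_\eta\sum_r\sum_{k\ne0}\mathcal A^\eta_{r,k}(s)\sum_{p\mid f}\frac{g^\eta_{r,k}(f)}{f^{(1+3s)/2}},
\end{equation}
where
\begin{multline}\label{Ark}
\mathcal A^\eta_{r,k}(s)=\sum_{\bnu}\kappa_{\eta,\bnu}\frac{\sgn(k)^\nu}{i^\nu}\int_{(-J)}\M_{\bnu}(z_1,z_2)\,\gamma_\nu(1-w)\\
\times\frac{r^{2z_2-z_1-1}}{m_1^{z_1}m_2^{z_2}}\Big|\frac k{16m_1r}\Big|^{w-1}\frac{dz_2}{2\pi i}.
\end{multline}
For all $0<\sigma\le100$ the integrand decays like $|z_2|^{-J-\sigma/2}$. Hence $\mathcal A^\eta_{r,k}$ is holomorphic in this strip and independent of $J$ and $p$, and
$$\mathcal A^\eta_{r,k}(s)\ll m^{J+1/2}r^{-J-1/2}|k|^{\sigma-1-J}.$$
Combining this with Lemmas \ref{gauss} and \ref{long}, we get for $\eps\le\sigma\le100$
\begin{equation}\label{rk}
\sum_D\big|(s-\tfrac23)\mathcal A^\eta_{r,k}(s)\mathcal L_D(s;g^\eta_{r,k})\big|\ll m^{J+2+\eps}r^{2-J+\eps}|k|^{\sigma+1-J+2\eps}.
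\end{equation}
This is summable over $r$ and $k$. So we may define
$$Z_D(s)=Z_{4,D}(s)+\sum_\eta\sum_r\sum_{k\ne0}\mathcal A^\eta_{r,k}(s)\mathcal L_D(s;g^\eta_{r,k}).$$
These functions are independent of $p$. They are holomorphic in $0<\sigma\le100$ apart from at most a simple pole at $2/3$, and $\sum_D|(s-\frac23)Z_D(s)|$ has polynomial growth. The choice $J=4$ gives
\begin{equation}\label{bound2}
\sum_D|(s-\tfrac23)Z_D(s)|\ll m^7\qquad(\eps\le\sigma\le1).
\end{equation}

We return to $\sigma=100$ and multiply \eqref{after} by $\zeta^{(p)}(3s)$. For $p\nmid rk$ we apply the last identity of Lemma \ref{gauss}. Its term $p^{-3s}$ contributes $O(E)$, by \eqref{rk} with $J=\sigma+3$. The terms with $p\mid rk$, both in \eqref{after} and in $p^{-3s/2}\sum_D\chi_D(p)Z_D(s)$, are $\ll m^{3\sigma+3}p^{3-7\sigma/2}\le E$. To see this, take $J=3\sigma$ and use $|g^\eta_{r,k}(f)|\le Kf$ and \eqref{rk}, respectively. Together with \eqref{w4} this proves
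\begin{equation}\label{first}
\mathcal Z(s)/P=Z_0(s)+p^{-3s/2}\sum_D\chi_D(p)Z_D(s)+O(E).
\end{equation}

\subsection{Completion of the proof}

We insert \eqref{dual} and \eqref{first} into \eqref{complete} and move the contours to $\sigma=\eps$. The poles at $1/3$ and $2/3$ are cancelled by $G$, so we only cross $s=1/2$. By \eqref{bound1} and \eqref{bound2} the remaining integrals are
$$\preccurlyeq PX^{-1/2}m^7+Pp^{-1/2}Y^{-1/2}m^4\preccurlyeq pm^7.$$
The residues add up to
$$P\Big(Z_0(\tfrac12)+p^{-1/2}Z^\vee(\tfrac12)+p^{-3/4}\sum_D\chi_D(p)Z_D(\tfrac12)\Big).$$
Since $P=p^2+O(p)$, Theorem \ref{thm1} follows with
\begin{equation}\label{constants}
C_0=\zeta(\tfrac32)\Delta(h),\qquad C_1=Z^\vee(\tfrac12),\qquad c_D=Z_D(\tfrac12).
\end{equation}
The bounds for $C_1$ and $c_D$ are \eqref{bound1} and \eqref{bound2}, which did not use \eqref{range}.\qed

\section{Proof of Theorem \ref{thm2}}

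Let $\m=(1,1)$. It suffices to find $h$ such that $C_1\ne0$ and $\sum_Dc_D\chi_D(p)$ is bounded away from zero. Let $\Pi_0$ be the product of the linear polynomials that define the zeros prescribed for $\mathcal H(A_0)$, one for each hyperplane. It is symmetric. For $\mathbf u=(1,2,-3)$ and a large parameter $T$ we take
$$h(\mu)=\Pi_0(\mu)\sum_{w\in S_3}\exp\Big(\sum_j(\mu_{w(j)}-iTu_j)^2\Big),\qquad V=|\Pi_0(iT\mathbf u)\spec(iT\mathbf u)|.$$
In this section implied constants are independent of $T$.

In a fixed tube, $h$ is exponentially small unless, up to permutation, $\mu=iT\mathbf u+\tau$ with $\|\tau\|\le T^{1/3}$. For such $\mu$ all $\mu_j$ and all differences $\mu_i-\mu_j$, $i\neq j$, have size $T$. For bounded $x$, $|t|\asymp T$ and $|\xi|\ll T^{1/3}$, Stirling's formula gives
$$\gamma_\nu(x+it+\xi)\sim\gamma_\nu(x+it)\Big(\frac{|t|}{2\pi}\Big)^\xi,\qquad|\gamma_\nu(x+it)|\asymp T^{x-1/2},$$
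and $\gamma_1(x+it)/\gamma_0(x+it)\sim i\sgn(t)$. Since $\sum_j\tau_j=0$, the powers $T^{\tau_j}$ cancel in $\prod_{i\le j}\gamma_0(\frac12+\mu_i+\mu_j)$ and in $\prod_j\gamma_\nu(\frac14-\mu_j)$. The integrals over $\tau$ therefore tend to values of the Fourier transform of a Gaussian, which are non-zero and independent of $\nu$. Hence, with $\M_\nu$ formed from $H=h$,
\begin{equation}\label{sizes}
|\Delta(h^\vee_{1/2})|\asymp V,\qquad|\M_0(\tfrac14)|\asymp VT^{-3/4},\qquad\M_1(\tfrac14)\sim\pm i\M_0(\tfrac14).
\end{equation}

Now let $H$ be $h$ or $(h^\vee_{1/2})^-$, and let $\Re z=-9/2$. We claim that
\begin{equation}\label{Omega}
\M_\nu(z)\ll V\Omega(z),\qquad\M_{\bnu}(\tfrac14,z)\ll VT^{-3/4}|z|^{19/4}\Omega(z),
\end{equation}
where $\Omega(z)=\sum_\pm\prod_j(1+|z\pm iTu_j|)^{-5}$. We use the decomposition in the proof of Lemma \ref{mellin}. For the integrals over $\Re\mu=0$ the claim is Stirling's formula. The residual integrals over \eqref{line1} and \eqref{line2} decay rapidly away from the points $z=\pm iTu_j$. Near these points the two remaining factors $\gamma(z\mp\mu_j)$ have product $\ll T^{-10}$, and $\prod_j\gamma_{\nu_1}(\frac14-\mu_j)\ll T^{-3/4}$ as before. There are no double residues, since $\Re z_1>0$. This proves \eqref{Omega}.

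We have $\int_{(-9/2)}|z|^B\Omega(z)|dz|\ll T^{B-10}$ for $0\le B\le10$. Taking $s=1/2$ and $J=9/2$ in the derivation of \eqref{VN} and in \eqref{Ark}, we obtain
$$\mathcal V_1(\tfrac12)\ll VT^{-1/2},\qquad\mathcal A^\eta_{r,k}(\tfrac12)\ll VT^{-3/2}|rk|^{-5}.$$
Also $\mathcal A^\eta(\frac12)\ll VT^{-3/4}$ for both choices of $H$. Therefore
$$C_1=\zeta(\tfrac32)\Delta(h^\vee_{1/2})+O(VT^{-1/2}),$$
and by \eqref{sizes} this is non-zero for large $T$.

The same bounds show that the long Weyl element contributes $O(VT^{-3/2})$ to $\sum_D|c_D|$. We compute $Z_{4,D}(\frac12)$ exactly. By Lemma \ref{short},
$$\sum_\eta\mathcal A^\eta(\tfrac12)g^\eta(f)=\sqrt f\sum_{|D|=f}\big(a_++a_-\sgn D\big),\qquad a_\pm=\tfrac12\big(\kappa_0\M_0(\tfrac14)\pm i\kappa_1\M_1(\tfrac14)\big).$$
Write $f=f_1f_2$ with $f_2$ odd and squarefree. For $f_1=1,4,8$ the sum over $D$ equals $a_++a_-\chi_{-4}(f_2)$, $a_+-a_-\chi_{-4}(f_2)$ and $2a_+$, respectively, and for all other $f$ it is empty. The formula for $\mathcal L_D$ now gives, uniformly in $p$,
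\begin{multline*}
\sum_Dc_D\chi_D(p)=a_+\big(1-2^{-3/4}+2^{-1/2}\big)\zeta(\tfrac34)\\
+a_-\chi_{-4}(p)L(\tfrac34,\chi_{-4})+O(VT^{-3/2}).
\end{multline*}
By \eqref{sizes} and $\kappa_1=\pm i\kappa_0$ we have $|a_+|\asymp VT^{-3/4}$ and $a_-/a_+\to\pm i$. The coefficients of $a_\pm$ are real, and $\zeta(3/4)\ne0$. Hence the left side has absolute value $\gg VT^{-3/4}$ for every odd prime $p$. Fixing a sufficiently large $T$ completes the proof.\qed

\end{document}
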